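\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trs}{\operatorname{tr}_{\sigma}}
\newcommand{\dets}{\operatorname{det}_{\sigma}}
\newcommand{\db}{\bar\partial}
\newcommand{\LK}{\mathbb L_{K3}}

\begin{document}

\title[Real $K3$ surfaces and positivity of the heat kernel]
{Real $K3$ surfaces, positivity of the heat kernel,\\ and the Borcherds $\Phi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshikawa's formula relating the Borcherds $\Phi$-function to the equivariant determinant of the Laplacian of a Ricci-flat real $K3$ surface without real points. A quaternionic symmetry determines the complex Hessian of the logarithm of the determinant, and positivity of the heat kernel bounds it from above near the discriminant. These two facts imply the formula. Quillen metrics, local index theory and asymptotics of degenerating metrics are not needed.
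\end{abstract}

\maketitle

\section{\bf Introduction}

Let $Y$ be a $K3$ surface, not necessarily algebraic, with an anti-holomorphic involution $\sigma$ that has no fixed points. Such a pair is called a real $K3$ surface without real points. Let $g$ be a $\sigma$-invariant Ricci-flat K\"ahler metric, let $\omega_g$ be its K\"ahler form, and normalize a holomorphic $2$-form $\eta_g$ by
$$
\eta_g\wedge\bar\eta_g=2\omega_g^2,\qquad \sigma^*\eta_g=\bar\eta_g .
$$
Write $\zeta_\pm(s)$ for the zeta functions of the non-zero eigenvalues of $\Delta_{Y,g}=\frac12d^*d$ on the functions with $\sigma^*f=\pm f$. The equivariant determinant is
$$
{\det}^*_{\mathbb Z_2}\Delta_{Y,g}(\sigma)=\exp[-\zeta_+'(0)+\zeta_-'(0)].
$$

Let $N$ be the Enriques lattice of signature $(2,10)$ in the $K3$ lattice $\LK$. As in \cite[Cor.\,4.7]{Yo3}, a marking is an isometry $\alpha\colon H^2(Y,\mathbb Z)\cong\LK$ that carries the anti-invariant lattice of $\sigma$ onto $N$. Let $\|\Phi\|$ be the Petersson norm of Borcherds' automorphic form \cite{Bo} on the period domain of $N$. (See Sect.\,2.) The purpose of this note is to give a simpler proof of the following result of Yoshikawa \cite[Main Theorem 1.1]{Yo3}.

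\begin{Mthm}\label{main}
There is an absolute constant $C>0$ with the following property. If $(Y,\sigma)$ is a real $K3$ surface without real points, $\alpha$ is a marking, and $g$ is a $\sigma$-invariant Ricci-flat K\"ahler metric of volume $1$, then
$$
{\det}^*_{\mathbb Z_2}\Delta_{Y,g}(\sigma)
=C\,\|\Phi([\alpha(\omega_g+i\operatorname{Im}\eta_g)])\|^{1/4}.
$$
\end{Mthm}

In \cite{Yo3}, Donaldson's hyper-K\"ahler rotation \cite{Do}, \cite{DIK} reduces this statement to the identity between $\Phi$ and the analytic torsion of Enriques surfaces. That identity, which carries the difficulty, was found by Jorgenson--Todorov \cite{JT} and Harvey--Moore \cite{HM}, and was proved by Yoshikawa. The proof in \cite{Yo1} computes the singularity of the torsion along the discriminant by approximating the Ricci-flat metrics with an ALE instanton. The proof in \cite{Yo2} rests on the anomaly, curvature and immersion formulas for equivariant Quillen metrics \cite{BGS}, \cite{Bi}, \cite{Ma}. Both also treat involutions with fixed curves, which we do not consider.

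We keep the rotation and the plan of comparing complex Hessians on the period domain, but we use no result on analytic torsion. There are two observations.

First, since $\sigma$ acts freely, $\Tr(\sigma T)$ makes sense without regularization for every equivariant pseudodifferential operator $T$, and it is a trace. The holomorphic $2$-form defines a transposition that changes the sign of this trace. The resulting Lemma \ref{vanish} replaces both the anomaly formula and the curvature formula.

Second, the singularity along the discriminant need not be computed. An upper bound forces it to be logarithmic, and the maximum principle then determines its coefficient. The upper bound holds because the equivariant heat trace is an integral of the positive heat kernel and enters the logarithm of the determinant with a minus sign.

What we quote is classical: the period theory of $K3$ and Enriques surfaces, Yau's theorem, the weight and divisor of $\Phi$, the Baily--Borel compactification, two comparison theorems for non-negative Ricci curvature, and textbook facts on elliptic operators and plurisubharmonic functions. Several devices are borrowed. The trace is a case of the flat trace of Atiyah--Bott \cite{AB}. The Hessian is calculated in the manner of Quillen \cite{Qu}. The iteration in Lemma \ref{heat} is Doeblin's argument for Markov chains. The diameter estimate in Proposition \ref{bound} is a variant of those in \cite{Tos} and \cite{RZ}, which go back to \cite{DPS}. Upper bounds for non-equivariant determinants on Calabi--Yau moduli spaces were considered by Todorov \cite[Sect.\,4.2]{Tod}; we do not use that work.

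Sect.\,2 collects the facts about periods and recalls the rotation. In Sect.\,3 we show that the determinant defines a function on the period domain and compute its complex Hessian. In Sect.\,4 we prove the upper bound and deduce the Main Theorem.

\section{\bf $K3$ surfaces with free involution and their periods}

\subsection{$K3$ surfaces}
Let $\LK=\mathbb U^{\oplus3}\oplus\mathbb E_8^{\oplus2}$, where $\mathbb U$ is the hyperbolic plane and $\mathbb E_8$ is negative definite. A \emph{root} is a lattice vector of square $-2$. If $X$ is a $K3$ surface with holomorphic $2$-form $\eta\neq0$ and $\alpha\colon H^2(X,\mathbb Z)\cong\LK$ is an isometry, the \emph{period} of $(X,\alpha)$ is $[\alpha(\eta)]$.

\begin{thm}[{\cite[Chap.\,VIII]{BPV}, \cite{Ya}}]\label{K3}
$(1)$ Every $[z]\in\mathbb P(\LK\otimes\mathbb C)$ with $\langle z,z\rangle=0$ and $\langle z,\bar z\rangle>0$ is a period. Two $K3$ surfaces with the same period are isomorphic. The period map of a Kuranishi family is a local isomorphism.

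$(2)$ Every $K3$ surface $X$ is K\"ahler. If $\operatorname{Pic}X$ contains no root and $\kappa\in H^{1,1}(X,\mathbb R)$ has positive square, then $\kappa$ or $-\kappa$ is a K\"ahler class.

$(3)$ Every K\"ahler class contains a unique Ricci-flat K\"ahler form. Its volume form is a constant multiple of $\eta\wedge\bar\eta$.
\end{thm}

\subsection{Enriques pairs}
Let $\rho$ be the involution $(a,b,c,x,y)\mapsto(b,a,-c,y,x)$ of $\LK$. Its invariant and anti-invariant lattices are
$$
M\cong\mathbb U(2)\oplus\mathbb E_8(2),\qquad N\cong\mathbb U\oplus\mathbb U(2)\oplus\mathbb E_8(2).
$$
All squares in $M$ are divisible by $4$, so $M$ contains no root. Set
$$
\Omega=\{[z]\in\mathbb P(N\otimes\mathbb C);\ \langle z,z\rangle=0,\ \langle z,\bar z\rangle>0\}.
$$
We often write $z$ for $[z]$. Fix one of the two components $\Omega^+$ of $\Omega$, and let $\Gamma\subset O(N)$ be its stabilizer. The \emph{discriminant} $\mathcal D\subset\Omega$ is the locally finite union of the hyperplane sections $\delta^\perp$, where $\delta$ runs over the roots of $N$. Each $H_\delta=\delta^\perp\cap\Omega^+$ is a connected smooth hypersurface.

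An \emph{Enriques pair} $(X,\sigma)$ is a $K3$ surface with a holomorphic involution without fixed points. Then $X/\sigma$ is an Enriques surface, $\sigma^*\eta=-\eta$, and there is a \emph{marking}, that is, an isometry $\alpha\colon H^2(X,\mathbb Z)\cong\LK$ with $\alpha\sigma^*=\rho\alpha$ \cite[Chap.\,VIII, Lemmas 15.1 and 19.1]{BPV}.

\begin{thm}[{Horikawa, Namikawa; \cite[Chap.\,VIII, Sects.\,19--21]{BPV}, \cite{Na}}]\label{Enr}
$(1)$ The periods of marked Enriques pairs are exactly the points of $\Omega\setminus\mathcal D$. Two pairs are isomorphic if and only if their periods are $O(N)$-equivalent.

$(2)$ The Kuranishi family of an Enriques surface has a smooth base, and its period map to $\Omega$ is a local isomorphism.

$(3)$ The group $O(N)$ acts transitively on the roots of $N$.
\end{thm}

The isometry $1\oplus(-1)\oplus1$ of $N$ exchanges the components of $\Omega$ and fixes a root in $\mathbb U$. Hence $\Gamma$ is also transitive on the roots.

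\subsection{The Borcherds $\Phi$-function}
Fix a primitive isotropic vector $\ell\in\mathbb U\subset N$. It is not orthogonal to any point of $\Omega$, and we put
$$
K(z)=\frac{\langle z,\bar z\rangle}{2|\langle z,\ell\rangle|^2}.
$$
The form $-i\partial\db\log K$ is positive and $\Gamma$-invariant; it is a multiple of the K\"ahler form of the Bergman metric. We need only the following properties of $\Phi$.

\begin{thm}[{Borcherds \cite{Bo}; see also \cite[Sect.\,2.2.1]{KMY}}]\label{Phi}
The function $\Phi$ is holomorphic on $\Omega^+$, its divisor is the reduced divisor $\mathcal D\cap\Omega^+$, and it is automorphic of weight $4$, so that $\|\Phi\|=K^2|\Phi|$ is $\Gamma$-invariant.
\end{thm}

We regard $\|\Phi\|$ as an $O(N)$-invariant function on $\Omega$. The next lemma is a standard form of the Koecher principle.

\begin{lem}\label{Liouville}
A continuous $\Gamma$-invariant plurisubharmonic function $v$ on $\Omega^+$ is constant.
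\end{lem}

\begin{proof}
By \cite{BB}, $\Omega^+/\Gamma$ is the complement of a one-dimensional algebraic set $B$ in an irreducible projective variety of dimension $10$. Let $p,q\in\Omega^+/\Gamma$. Choose a hypersurface through $p,q$ containing no component of $B$. Choose a second one through $p,q$ missing the finitely many points of $B$ on the first. Together they cut out a compact analytic set $Z\subset\Omega^+/\Gamma$, which is connected \cite[Th.\,3.3.3]{La}. The set where $v|_Z$ is maximal is non-empty and closed. It is open in $Z$ by the maximum principle on the inverse image of $Z$ in $\Omega^+$. Thus $v(p)=v(q)$.
\end{proof}

\subsection{Real $K3$ surfaces}
The following is Donaldson's rotation, used here as in \cite[Sect.\,3]{Yo3}.

\begin{lem}\label{rotate}
Let $(Y,\sigma,g)$ be as in the Main Theorem. There is a complex structure $I$ on $Y$ for which $(Y,\sigma)$ is an Enriques pair, $g$ is K\"ahler, and $\xi=\omega_g+i\operatorname{Im}\eta_g$ is a holomorphic $2$-form.
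\end{lem}

\begin{proof}
By Bochner's principle $\eta_g$ is parallel, and hence so is $\xi$. At a given point choose coordinates $z_k=x_k+iy_k$ in which $g$ is Euclidean and $\eta_g=dz_1\wedge dz_2$. At this point
$$
\xi=(dx_1-i\,dx_2)\wedge(dy_1+i\,dy_2).
$$
So the covectors $\varphi$ with $\varphi\wedge\xi=0$ are the $(1,0)$-forms of a $g$-orthogonal almost complex structure $I$. Since $I$ and $\xi$ are parallel, $I$ is integrable, $g$ is K\"ahler, and $\xi$ is holomorphic and nowhere zero. As $Y$ is simply connected, $(Y,I)$ is a $K3$ surface. Finally, $\sigma^*\omega_g=-\omega_g$ and $\sigma^*\eta_g=\bar\eta_g$ give $\sigma^*\xi=-\xi$, so $\sigma$ preserves $I$.
\end{proof}

\section{\bf An invariant of Enriques pairs}

In this section $(X,\sigma)$ is an Enriques pair. We also write $\sigma$ for the pull-back of functions and forms. All metrics, volume forms and operators are assumed to be $\sigma$-invariant, except for the map $j$ of Sect.\,3.2.

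\subsection{Equivariant trace and equivariant determinant}
Let $T$ be a pseudodifferential operator on functions or on $(0,1)$-forms. Its Schwartz kernel is smooth off the diagonal. Since $\sigma$ has no fixed points, the kernel $k_{\sigma T}$ of $\sigma T$ is smooth near the diagonal, and we can define
$$
\trs T=\int_X\operatorname{tr}k_{\sigma T}(x,x).
$$
This is $0$ if $T$ is a differential operator, and it is $\Tr(\sigma T)$ if $T$ is smoothing.

Fix a metric and an $\epsilon>0$ with $\operatorname{dist}(x,\sigma x)>2\epsilon$ for all $x$. By means of an invariant cut-off function, write $T=T_0+T_\infty$, where $T_\infty$ is smoothing and the kernel of $T_0$ is supported in $\{\operatorname{dist}(x,y)\le\epsilon\}$. Then
\begin{equation}\label{cut}
\trs T=\Tr(\sigma T_\infty).
\end{equation}
Moreover, for pseudodifferential operators $S,T$, possibly between different bundles,
\begin{equation}\label{cyc}
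\trs(ST)=\trs(TS).
\end{equation}
Indeed, $\trs(S_0T_0)=\trs(T_0S_0)=0$ by the choice of $\epsilon$. Each remaining term has a smoothing factor, so the cyclicity of $\Tr$ applies to it.

Let $L$ be a second order differential operator on $C^\infty(X,\mathbb C)$ with positive definite principal symbol. We call $L$ \emph{admissible} if it is self-adjoint and non-negative with respect to some volume form and $\ker L=\mathbb C$. Let $\Pi$ be the orthogonal projection onto $\ker L$, and let $G=\int_0^\infty(e^{-tL}-\Pi)\,dt$ be the Green operator. Then $G$ is pseudodifferential and $LG=GL=1-\Pi$.

We use the standard facts that $G$ and the heat kernel depend smoothly on parameters, and that off the diagonal the heat kernel and all its derivatives are $O(t^\infty)$ as $t\to0$, locally uniformly in the parameters (cf.\ \cite[Chaps.\,2 and 9]{BGV}). In particular $\Theta(t)=\Tr(\sigma e^{-tL})$ is $O(t^\infty)$ as $t\to0$, while $\Theta(t)-1$ decays exponentially as $t\to\infty$. Therefore
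$$
\zeta(s):=\Tr(\sigma G^s)=\frac1{\Gamma(s)}\left[\int_0^1\Theta\,t^{s-1}dt+\int_1^\infty(\Theta-1)\,t^{s-1}dt\right]-\frac1{\Gamma(s+1)}
$$
extends to an entire function with $\zeta(0)=-1$. Set $\dets L=\exp(-\zeta'(0))$. For the Laplacian $\Delta_g=\frac12d^*d$ of a metric $g$ we have $\zeta=\zeta_+-\zeta_-$, so this is the determinant of Sect.\,1. With $\gamma$ denoting Euler's constant, we get
\begin{gather}
\log\dets L=\gamma-\int_0^1\Theta(t)\frac{dt}t+\int_1^\infty(1-\Theta(t))\frac{dt}t,\label{logdet}\\
\dets(cL)=c^{-1}\dets L\qquad(c>0).\label{scale}
\end{gather}

\begin{lem}\label{var}
In a smooth family of admissible operators, $\log\dets L$ is smooth, and its derivative is $\trs(\dot LG)$.
\end{lem}

\begin{proof}
The estimates above allow us to differentiate \eqref{logdet} under the integral signs. Duhamel's formula gives $\dot\Theta=-t\Tr(\sigma\dot Le^{-tL})$. Also $\dot L\Pi=0$, since every operator of the family kills the constants. So the derivative is $\int_0^\infty\trs(\dot L(e^{-tL}-\Pi))\,dt$. This equals $\trs(\dot LG)$, because the integral defining the kernel of $G$ converges in $C^\infty$ off the diagonal.
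\end{proof}

\subsection{A quaternionic symmetry}
Fix a holomorphic $2$-form $\eta\ne0$. Let $\omega$ be a positive $(1,1)$-form, \emph{not necessarily closed}. On the bundle $\Lambda^{0,1}$ consider the Hermitian form and the skew form
$$
\{\varphi,\psi\}_\omega=i\,\bar\psi\wedge\varphi\wedge\omega,\qquad
[\varphi,\psi]_\eta=\tfrac12\,\varphi\wedge\psi\wedge\eta,
$$
both with values in $4$-forms. In a frame $d\bar z_1,d\bar z_2$, the matrix of $\{\,,\}_\omega$ is a fixed multiple of the cofactor matrix of the coefficients of $\omega$. Hence its determinant is a fixed multiple of $\omega^2$, and every positive Hermitian form on $\Lambda^{0,1}$ with values in $4$-forms comes from a unique $\omega$.

Define an antilinear bundle map $j$ of $\Lambda^{0,1}$ by
\begin{equation}\label{j}
[\varphi,j\psi]_\eta=\{\varphi,\psi\}_\omega .
\end{equation}
Since $\sigma^*\omega=\omega$ and $\sigma^*\eta=-\eta$, we have $\sigma j=-j\sigma$. At a given point choose coordinates with $\omega=\frac i2\sum dz_k\wedge d\bar z_k$ and $\eta=c\,dz_1\wedge dz_2$, $c>0$. Then $j\,d\bar z_1=c^{-1}d\bar z_2$ and $j\,d\bar z_2=-c^{-1}d\bar z_1$.

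\begin{defn}
The form $\omega$ is \emph{adapted} to $\eta$ if $2\omega^2=\eta\wedge\bar\eta$, or equivalently if $j^2=-1$.
\end{defn}

Any $\omega$ becomes adapted after multiplication by a unique positive function. Assume that $\omega$ is adapted. Then $j$ is antiunitary, and $j\varphi\perp\varphi$ pointwise. Let $\mu$ be a volume form of total mass $1$. We give functions the inner product of $L^2(\mu)$ and $(0,1)$-forms the inner product $(\varphi,\psi)=\int_X\{\varphi,\psi\}_\omega$. The operator
$$
L_{\omega,\mu}=\db^*\db
$$
is admissible, and $P=\db G\db^*$ is the orthogonal projection onto the $\db$-exact $(0,1)$-forms. If $\omega$ is the K\"ahler form of a K\"ahler metric $g$ and $\mu=dV_g$, then $L_{\omega,\mu}=\Delta_g$.

For a pseudodifferential operator $T$ on $(0,1)$-forms, put $T^\dagger=jT^*j^{-1}$. The map $T\mapsto T^\dagger$ is complex linear and reverses products.

\begin{lem}\label{vanish}
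$(1)$ One has $(P-\frac12)^\dagger=-(P-\frac12)$.

$(2)$ If $S^\dagger=-S$ and $T^\dagger=-T$, then $\trs(ST)=0$.
\end{lem}

\begin{proof}
(1) By \eqref{j} and Stokes' theorem, $(\db f,\psi)=-\frac12\int_Xf\,\db(j\psi)\wedge\eta$. Thus $P\psi=0$ if and only if $j\psi$ is $\db$-closed. Since $H^{0,1}(X)=0$, this says that $j(\ker P)=\operatorname{im}P$. As $j^2=-1$, the map $j$ exchanges these two spaces, so $P^\dagger=jPj^{-1}=1-P$.

(2) For a smoothing operator $A$, the relation $\sigma j=-j\sigma$ gives
$$
\Tr(\sigma A^\dagger)=-\Tr(j\sigma A^*j^{-1})=-\overline{\Tr(\sigma A^*)}=-\Tr(\sigma A).
$$
By \eqref{cut}, $\trs A^\dagger=-\trs A$ for every pseudodifferential $A$. Since $(ST)^\dagger=TS$, we get $\trs(ST)=-\trs(TS)$. Now use \eqref{cyc}.
\end{proof}

\subsection{Independence of the metric}

\begin{prop}\label{indep}
The number $h(\eta)=\log\dets L_{\omega,\mu}$ does not depend on the adapted form $\omega$ or on the volume form $\mu$ of mass $1$.
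\end{prop}

\begin{proof}
Any two choices are joined by a smooth path: interpolate linearly and rescale $\omega$ pointwise. We apply Lemma \ref{var}.

If $\mu$ varies and $\dot\mu=f\mu$, then $\dot L=-fL$. Hence
$$
\trs(\dot LG)=\trs(f\Pi-f)=\int_Xf\mu=0 .
$$

If $\omega$ varies, the derivative of $\{\varphi,\psi\}_\omega$ is $\{b\varphi,\psi\}_\omega$ for a Hermitian endomorphism $b$ of $\Lambda^{0,1}$, and $\dot L=\db^*b\,\db$. As $\omega^2$ is fixed, $b$ is traceless. So $b\varphi=\lambda\varphi$ implies $b(j\varphi)=-\lambda j\varphi$, which means that $b^\dagger=-b$. By \eqref{cyc}, the equality $\trs b=0$ and Lemma \ref{vanish},
\[
\trs(\dot LG)=\trs(bP)=\trs\bigl(b(P-\tfrac12)\bigr)=0.\qedhere
\]
\end{proof}

If $\omega$ is adapted to $\eta$ and $\lambda\in\mathbb C^*$, then $|\lambda|\omega$ is adapted to $\lambda\eta$. So $h(\lambda\eta)=h(\eta)-\log|\lambda|$ by \eqref{scale}, and the following number depends only on the isomorphism class of $(X,\sigma)$.

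\begin{defn}
Set $F(X,\sigma)=h(\eta)+\frac12\log\bigl(\frac14\int_X\eta\wedge\bar\eta\bigr)$.
\end{defn}

Let $g$ be an invariant Ricci-flat K\"ahler metric of volume $1$. By Theorem \ref{K3}\,(3), its K\"ahler form is adapted to some $\eta$, and then $\int_X\eta\wedge\bar\eta=4$. Thus
\begin{equation}\label{Fdet}
F(X,\sigma)=\log\dets\Delta_g .
\end{equation}
By Theorem \ref{Enr}\,(1), we may regard $F$ as an $O(N)$-invariant function on $\Omega\setminus\mathcal D$.

\subsection{Variation of the complex structure}

\begin{prop}\label{ph}
The function $F-\frac12\log K$ is smooth and pluriharmonic on $\Omega\setminus\mathcal D$.
\end{prop}

\begin{proof}
Let $(X,\sigma,\alpha)$ be a marked Enriques pair, and let $U$ be a small neighborhood of its period. By Theorem \ref{Enr}\,(2), $U$ is the base of a Kuranishi family of $X/\sigma$. Take coordinates $w$ on $U$ centered at the period. The family has a $C^\infty$ trivialization $(X/\sigma)\times U$ in which every slice $\{x\}\times U$ is a complex submanifold \cite[Prop.\,9.5]{Vo}. Passing to the double cover, we obtain Enriques pairs $(X_w,\sigma)$ on a fixed manifold with a fixed involution. A relative holomorphic $2$-form gives forms $\eta_w$ on $X_w$ which, by the property of the slices, are holomorphic in $w$ at each point of $X$.

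Normalize these forms by $\langle\alpha(\eta_w),\ell\rangle=1$. Then $F-\frac12\log K$ differs from $h(w):=h(\eta_w)$ by a constant. Fix $\mu$ and a form $\omega_0$ adapted to $\eta_0$. We shall use Proposition \ref{indep} to compute $h(w)$ on fixed Hilbert spaces.

Let $\pi_w\colon T^*X\otimes\mathbb C\to\Lambda^{0,1}_0$ be the projection along $\Lambda_w^{1,0}=\{\varphi;\ \varphi\wedge\eta_w=0\}$. After shrinking $U$, set
$$
a_w=\left(\frac{\eta_w\wedge\bar\eta_0}{\eta_0\wedge\bar\eta_0}\right)^{1/2}\pi_w ,
$$
with the square root close to $1$. This bundle map is holomorphic in $w$ and commutes with $\sigma$. We have $\varphi\wedge\psi\wedge\eta_w=\pi_w\varphi\wedge\pi_w\psi\wedge\eta_w$, and $\pi_w\varphi\wedge\pi_w\psi$ is a multiple of $\bar\eta_0$. So the isomorphism $a_w\colon\Lambda_w^{0,1}\to\Lambda_0^{0,1}$ satisfies
$$
[\varphi,\psi]_{\eta_w}=[a_w\varphi,a_w\psi]_{\eta_0}.
$$
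Define a positive $(1,1)$-form $\omega_w$ on $X_w$ by $\{\varphi,\psi\}_{\omega_w}=\{a_w\varphi,a_w\psi\}_{\omega_0}$. By \eqref{j}, $a_w$ carries $j_w$ to $j_0$. In particular $j_w^2=-1$, so $\omega_w$ is adapted to $\eta_w$. Therefore
$$
h(w)=\log\dets(D^*D),\qquad D=D_w:=a_w\db_w=a_wd .
$$
Here $D$ is holomorphic in $w$, and the inner products on its source and target are independent of $w$. By Lemma \ref{var}, $h$ is smooth.

Restrict $w$ to a complex line, and put $D'=\partial_wD$, $R=GD^*$ and $P=DR$. Since $\Pi$ is constant, $\dot G=-G\dot LG$. This gives
$$
\partial_wR=-RD'R,\qquad \partial_{\bar w}R=G(D')^*(1-P),
$$
and hence
$$
\partial_wP=(1-P)D'R,\qquad\partial_{\bar w}P=DG(D')^*(1-P).
$$
By Lemma \ref{var} and \eqref{cyc}, $\partial_wh=\trs(D^*D'G)=\trs(D'R)$. Using $RDG=G$ and \eqref{cyc}, we obtain
$$
\partial_{\bar w}\partial_wh=\trs\bigl(D'G(D')^*(1-P)\bigr)=\trs(\partial_wP\,\partial_{\bar w}P).
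$$
Lemma \ref{vanish}\,(1) on $X_w$, transported by $a_w$, says that $P^\dagger=1-P$ for all $w$, where $\dagger$ is the fixed complex linear map defined by $j_0$. Thus $(\partial_wP)^\dagger=-\partial_wP$ and $(\partial_{\bar w}P)^\dagger=-\partial_{\bar w}P$. By Lemma \ref{vanish}\,(2), $\partial_{\bar w}\partial_wh=0$.
\end{proof}

\section{\bf The invariant $F$ and the Borcherds $\Phi$-function}

\subsection{Equivariant determinant and diameter}
Let $g$ be a Ricci-flat metric of volume $1$ and diameter $r$ on the four-manifold $X$, and let $p_t(x,y)$ be the kernel of $e^{-t\Delta_g}$. The comparison theorems of Cheeger--Yau \cite{CY} and Bishop--Gromov \cite[Chap.\,9]{Pe} give
\begin{gather}
p_t(x,y)\ge(2\pi t)^{-2}e^{-\operatorname{dist}(x,y)^2/2t},\label{CY}\\
\operatorname{Vol}B(x,\theta r)\ge\theta^4\qquad(0<\theta\le1).\label{BG}
\end{gather}

\begin{lem}\label{heat}
If $(X,\sigma)$ is an Enriques pair and $g$ is $\sigma$-invariant, then
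$$
\log\dets\Delta_g\le\gamma+\log(4\pi^2)+r^2/2 .
$$
\end{lem}

\begin{proof}
Put $c=(2\pi)^{-2}e^{-r^2/2}$ and $m(t)=\min_{x,y}p_t(x,y)\geq0$. By \eqref{CY}, $p_1\ge c$. Since the heat kernel has integral $1$ in each variable and the volume is $1$,
$$
p_{t+1}(x,y)=c+\int_X(p_1(x,x')-c)\,p_t(x',y)\,dV_g(x')\ge c+(1-c)m(t).
$$
So $1-m(t+1)\le(1-c)(1-m(t))$, and by induction $1-m(t)\le(1-c)^n$ for $t>n$. Now $\Theta(t)=\int_Xp_t(\sigma x,x)\,dV_g\ge m(t)\ge0$. Hence \eqref{logdet} yields
\[
\log\dets\Delta_g\le\gamma+\sum_{n\ge1}\frac{(1-c)^n}n=\gamma-\log c.\qedhere
\]
\end{proof}

\subsection{An upper bound near the discriminant}
The involution degenerates along $\mathcal D$, but the $K3$ surfaces extend locally to a smooth family. This suffices, because the bound in Lemma \ref{heat} does not involve the involution.

\begin{prop}\label{bound}
Every $o\in\Omega$ has a neighborhood $U$ such that $F$ is bounded from above on $U\setminus\mathcal D$.
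\end{prop}

\begin{proof}
By Theorem \ref{K3}\,(1), there are a neighborhood $U\subset\Omega$ of $o$, a smooth family of $K3$ surfaces $X_z=(X,I_z)$, $z\in U$, and an isometry $\alpha$ such that $(X_z,\alpha)$ has period $z$. Identify $H^2(X,\mathbb Z)$ with $\LK$ by $\alpha$. Let $\eta_z\neq0$ be a holomorphic $2$-form on $X_z$ depending continuously on $z$. Fix a K\"ahler metric $g_o$ on $X_o$, with K\"ahler form $\beta$ and volume form $dV_o$, and fix $\kappa\in M\otimes\mathbb R$ with $\kappa^2=2$. Below, $C_1$ and $C_2$ are constants independent of $z$.

After shrinking $U$, we have
\begin{equation}\label{compare}
\frac{\eta_z\wedge\bar\eta_z}{\int_X\eta_z\wedge\bar\eta_z}\le C_1\,dV_o,
\qquad
(\operatorname{tr}_{g_o}g)\,dV_o\le4\,\omega\wedge\beta
\end{equation}
for all $z\in U$ and all Hermitian metrics $g$ on $X_z$, where $\omega=g(I_z\cdot,\cdot)$ and the trace is the real one. Indeed, for $z=o$ one has $(\operatorname{tr}_{g_o}g)\,dV_o=2\,\omega\wedge\beta$. The second inequality follows for $z$ near $o$ by homogeneity in $g$ and compactness of the set of semi-positive forms of trace $1$.

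Suppose that $z\in U$ is orthogonal to no non-zero vector of $N$. Such points lie outside $\mathcal D$ and are dense by Baire's theorem. Since $F$ is continuous on $U\setminus\mathcal D$, it is enough to bound $F$ at these points.

If $l\in\LK$ is orthogonal to $z$, then so is $l-\rho l\in N$, whence $l\in M$. Thus $\operatorname{Pic}X_z=M$. By Theorems \ref{Enr}\,(1) and \ref{K3}\,(1), $X_z$ has a free holomorphic involution $\sigma_z$ with $F(X_z,\sigma_z)=F(z)$. The invariant lattice of $\sigma_z$ has rank $10$ and is orthogonal to $\eta_z$, so it spans $M\otimes\mathbb R$. In particular $\sigma_z^*\kappa=\kappa$. As $M$ contains no root, one of $\pm\kappa$ is a K\"ahler class on $X_z$ by Theorem \ref{K3}\,(2). Let $g$ be the Ricci-flat metric in this class and $\omega$ its K\"ahler form. Then $g$ has volume $1$, it is $\sigma_z$-invariant by uniqueness, and $dV_g\le C_1dV_o$ by \eqref{compare}. By \eqref{Fdet} and Lemma \ref{heat}, it remains to bound the diameter $r$ of $g$.

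Take points $x,y$ at distance $r$ for $g$. Let $f=\operatorname{dist}_g(x,\cdot)$, and let $e$ be the mean of $f$ with respect to $dV_o$. On at least one of the balls $B(x,r/4)$ and $B(y,r/4)$ we have $|f-e|\ge r/4$. By \eqref{BG} and the Poincar\'e inequality for the fixed metric $g_o$,
$$
4^{-6}r^2\le\int_X|f-e|^2\,dV_g\le C_1\int_X|f-e|^2\,dV_o\le C_2\int_X|df|_{g_o}^2\,dV_o .
$$
Since $f$ is $1$-Lipschitz for $g$, we have $df\otimes df\le g$, and so $|df|^2_{g_o}\le\operatorname{tr}_{g_o}g$, almost everywhere. By \eqref{compare}, the last integral is at most
$$
4\int_X\omega\wedge\beta=4\,|\langle\kappa,[\beta]\rangle|,
$$
which is independent of $z$.
\end{proof}

\subsection{Identification of $F$}

\begin{thm}\label{FPhi}
The function $F-\frac14\log\|\Phi\|$ is constant on $\Omega\setminus\mathcal D$.
\end{thm}

\begin{proof}
By $O(N)$-invariance we may work on $\Omega^+$. By Propositions \ref{ph} and \ref{bound}, $u=F-\frac12\log K$ is pluriharmonic off $\mathcal D$ and locally bounded from above near $\mathcal D$. It therefore extends to a plurisubharmonic function on $\Omega^+$ \cite[Chap.\,I, Th.\,5.24]{De}. The closed positive current $\frac i\pi\partial\db u$ is supported on $\mathcal D$, so it is a sum $\sum a_\delta[H_\delta]$ over the components of $\mathcal D\cap\Omega^+$, with constant coefficients \cite[Chap.\,III, Cor.\,2.14]{De}.

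This current is $\Gamma$-invariant, because $F$ and $\partial\db\log K$ are. Since $\Gamma$ is transitive on the roots, all $a_\delta$ are equal to one number $a$. By Theorem \ref{Phi} and the Poincar\'e--Lelong formula, $u-a\log|\Phi|$ extends to a pluriharmonic function on $\Omega^+$. Hence
$$
v:=F-a\log\|\Phi\|=(u-a\log|\Phi|)+(\tfrac12-2a)\log K
$$
extends to a smooth $\Gamma$-invariant function on $\Omega^+$, and
\begin{equation}\label{last}
i\partial\db v=(2a-\tfrac12)\,(-i\partial\db\log K).
\end{equation}
The form $-i\partial\db\log K$ is positive, so one of $\pm v$ is plurisubharmonic. By Lemma \ref{Liouville}, $v$ is constant. Then \eqref{last} gives $a=\frac14$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main}]
Let $\log C$ be the constant in Theorem \ref{FPhi}, and let $I$ be the complex structure of Lemma \ref{rotate}. Then $((Y,I),\sigma,\alpha)$ is a marked Enriques pair with period $z=[\alpha(\omega_g+i\operatorname{Im}\eta_g)]$, and $g$ is an invariant Ricci-flat K\"ahler metric of volume $1$ on it. The Laplacian on functions depends only on $g$. By \eqref{Fdet} and Theorem \ref{FPhi},
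\[
{\det}^*_{\mathbb Z_2}\Delta_{Y,g}(\sigma)=e^{F(z)}=C\,\|\Phi(z)\|^{1/4}.\qedhere
\]
\end{proof}

\begin{thebibliography}{KMY}

\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes I}, Ann. of Math. 86 (1967).

\bibitem[BB]{BB} W. L. Baily, A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).

\bibitem[BPV]{BPV} W. Barth, C. Peters, A. Van de Ven, \emph{Compact Complex Surfaces}, Springer, 1984.

\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem[Bi]{Bi} J.-M. Bismut, \emph{Equivariant immersions and Quillen metrics}, J. Differential Geom. 41 (1995).

\bibitem[BGS]{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I, II, III}, Comm. Math. Phys. 115 (1988).

\bibitem[Bo]{Bo} R. E. Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).

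\bibitem[CY]{CY} J. Cheeger, S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981).

\bibitem[DIK]{DIK} A. Degtyarev, I. Itenberg, V. Kharlamov, \emph{Real Enriques Surfaces}, Lecture Notes in Math. 1746, Springer, 2000.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, 2012.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, \emph{K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993).

\bibitem[Do]{Do} S. K. Donaldson, \emph{Yang--Mills invariants of four-manifolds}, in: Geometry of Low-Dimensional Manifolds 1, Cambridge Univ. Press, 1990.

\bibitem[HM]{HM} J. Harvey, G. Moore, \emph{Exact gravitational threshold correction in the Ferrara--Harvey--Strominger--Vafa model}, Phys. Rev. D 57 (1998).

\bibitem[JT]{JT} J. Jorgenson, A. Todorov, \emph{Enriques surfaces, analytic discriminants, and Borcherds's $\Phi$ function}, Comm. Math. Phys. 191 (1998).

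\bibitem[KMY]{KMY} S. Kawaguchi, S. Mukai, K.-I. Yoshikawa, \emph{Resultants and the Borcherds $\Phi$-function}, Amer. J. Math. 140 (2018); arXiv:1308.6454.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[Ma]{Ma} X. Ma, \emph{Submersions and equivariant Quillen metrics}, Ann. Inst. Fourier 50 (2000).

\bibitem[Na]{Na} Y. Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. 270 (1985).

\bibitem[Pe]{Pe} P. Petersen, \emph{Riemannian Geometry}, 2nd ed., Springer, 2006.

\bibitem[Qu]{Qu} D. Quillen, \emph{Determinants of Cauchy--Riemann operators over a Riemann surface}, Funct. Anal. Appl. 19 (1985).

\bibitem[RZ]{RZ} W.-D. Ruan, Y. Zhang, \emph{Convergence of Calabi--Yau manifolds}, Adv. Math. 228 (2011).

\bibitem[Tod]{Tod} A. Todorov, \emph{The analogue of Dedekind eta functions for Calabi--Yau manifolds II}, arXiv:0805.0844.

\bibitem[Tos]{Tos} V. Tosatti, \emph{Limits of Calabi--Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009).

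\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge Univ. Press, 2002.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem[Yo1]{Yo1} K.-I. Yoshikawa, \emph{$K3$ surfaces with involution and analytic torsion}, arXiv:math/9808129.

\bibitem[Yo2]{Yo2} K.-I. Yoshikawa, \emph{$K3$ surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. 156 (2004).

\bibitem[Yo3]{Yo3} K.-I. Yoshikawa, \emph{Real $K3$ surfaces without real points, equivariant determinant of the Laplacian, and the Borcherds $\Phi$-function}, arXiv:math/0601428.

\end{thebibliography}

\end{document}
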